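\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kb}{\overline{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pa}[1]{\bigskip\noindent\textbf{#1.}\ }

\title[Points of nilpotent varieties]{On the number of points of the nilpotent variety of a representation of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

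\begin{document}

\begin{abstract}
We attach Kac polynomials to a representation $V$ of a connected reductive group over a finite field, and we show that their values at $q^{-1}$ count the points of the nilpotent and semi-nilpotent varieties in $T^*V$. The formula holds if the characteristic is very good and exceeds the height of $V$, and this bound cannot be lowered. For quivers no restriction is needed, so the formulas of Schiffmann and of Bozec, Schiffmann and Vasserot hold over every finite field.
\end{abstract}

\maketitle

\section{Statement of the result}

\pa{1.1} Let $k=\mathbb{F}_q$ be a finite field of characteristic $p$, and put $k_n=\mathbb{F}_{q^n}$. Let $G$ be a connected reductive $k$-group, not necessarily split, with Lie algebra $\g$. Let
$$V=V'\oplus V''$$
be a direct sum of two finite-dimensional representations of $G$, defined over $k$. Subgroups always carry their reduced structure. We write $G_v$ for a stabilizer, and $\cN_G(E)$ for the nullcone of a representation $E$, that is, the set of vectors whose orbit closure contains $0$.

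The moment map on $M=T^*V=V\oplus V^*$ is given by $\mu(v,v^*)(\xi)=\langle v^*,\xi v\rangle$ for $\xi\in\g$. We study the closed subvariety
$$\Lambda=\{m\in\mu^{-1}(0)\;|\;\overline{G\cdot m}\cap V''\neq\emptyset\}$$
and the number
$$\lambda_{G,V}=q^{\dim G-\dim V}\,\frac{|\Lambda(k)|}{|G(k)|}.$$
The basic case is $V''=0$, where $\Lambda=\mu^{-1}(0)\cap\cN_G(M)$. If moreover $V$ is the representation space of a quiver without loops, this is Lusztig's nilpotent variety \cite{Lu}. The summand $V''$ is there to include the semi-nilpotent varieties of \cite{BSV}.

\pa{1.2} A representation of a quiver is indecomposable when the scalars form a maximal torus of its automorphism group. This suggests the following definition. For a $k$-torus $S\subset G$, let $G^S$ be its centralizer and $V^S$ its fixed space, and put $W_S=N_G(S)(k)/G^S(k)$. Consider the vectors $v=(v',v'')\in V^S(\kb)$ such that
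$$S\text{ is a maximal torus of }G_v\qquad\text{and}\qquad v''\in\cN_G(V'').$$
We let $A_S(k_n)$ be the number of $G^S(\kb)$-orbits of such vectors that are stable under the Frobenius map of $k_n$.

A maximal torus of $G_v$ is the identity component of an intersection of kernels of weights of $V$, for some maximal torus of $G$. These tori therefore fall into finitely many geometric conjugacy classes, and $A_S$ vanishes for all but finitely many $k$-tori $S$.

\pa{1.3} Some hypothesis on $p$ is unavoidable, see 1.4. A cocharacter $h$ of $G$ grades every representation, $E=\bigoplus_jE(j)$. It is \emph{associated} to a nilpotent element $\xi\in\g$ if $\xi\in\g(2)$ and $h$ takes values in the derived group of $G^S$, for some maximal torus $S$ of $G_\xi$. This replaces the Jacobson--Morozov grading. Write $E^\xi$ for the kernel of $\xi$ on $E$. We call $(G,V)$ \emph{admissible} if $p$ is good for $G$ and, for every nilpotent $\xi\in\g(\kb)$ with associated cocharacter $h$,
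\begin{itemize}
\item[(H1)] $\g^\xi=\Lie G_\xi$;
\item[(H2)] the weights of $h$ on $M^\xi$ are nonnegative;
\item[(H3)] $\xi\in\Lie G_v$ for all $v\in V^\xi$.
\end{itemize}
The \emph{height} $\hgt(V)$ is the maximum of $\sum_{\alpha>0}\langle\omega,\alpha^\vee\rangle$ over the weights $\omega$ of $V$, the sum being over the positive roots.

\begin{prop}\label{P:adm}
The pair $(G,V)$ is admissible in each of the following cases.
\begin{itemize}
\item[(a)] $p$ is very good for $G$ and $p>\hgt(V)$.
\item[(b)] $p$ is very good for $G$ and $V$ is a sum of copies of $\g$.
\item[(c)] $p$ is arbitrary, $G=\prod_iGL_{d_i}$, and $V$ is the space of representations of dimension $(d_i)$ of any quiver.
\end{itemize}
\end{prop}

Here is our main result.

\begin{theo}\label{T:main}
Let $(G,V)$ be admissible. For each $k$-torus $S\subset G$ there is a unique polynomial $A_S(t)\in\mathbb{Q}[t]$ such that, for some $N\geq1$, we have $A_S(k_n)=A_S(q^n)$ whenever $n\equiv1\bmod N$. Moreover
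\begin{equation}\label{E:main}
\lambda_{G,V}=\sum_{S}\frac{1}{|W_S|}\,\frac{q^{\dim S}}{|S(k)|}\,A_S(q^{-1}),
\end{equation}
where $S$ runs over the $G(k)$-conjugacy classes of $k$-tori of $G$.
\end{theo}

For quivers, the sum over tori is a plethystic exponential. Let $Q$ be a finite quiver, possibly with loops, with Euler form $\langle\,,\rangle$. For a dimension vector $\bd$, let $G_\bd$ be the group of base changes. A point $(x,x^*)$ of $\mu^{-1}(0)$ belongs
\begin{itemize}
\item to $\Lambda_\bd$ if some graded flag is strictly lowered by $x$ and by $x^*$;
\item to $\Lambda^0_\bd$ if some graded flag is strictly lowered by $x$ and preserved by $x^*$;
\item to $\Lambda^1_\bd$ if the latter flag can be chosen with each subquotient concentrated at one vertex.
\end{itemize}
Let $A_\bd(t)$, $A^0_\bd(t)$, $A^1_\bd(t)$ be the polynomials which count, over any finite field, the absolutely indecomposable representations of dimension $\bd$ that are respectively arbitrary, nilpotent, or nilpotent after restriction to the loops. They exist by \cite{Kac} and \cite[\S1.4]{BSV}.

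\begin{cor}\label{C:quiver}
For every quiver, every finite field $\mathbb{F}_q$ and every $\flat\in\{\emptyset,0,1\}$,
$$\sum_\bd\frac{|\Lambda^\flat_\bd(\mathbb{F}_q)|}{|G_\bd(\mathbb{F}_q)|}\,q^{\langle\bd,\bd\rangle}z^\bd=\exp\Big(\sum_{l\geq1}\sum_{\bd\neq0}\frac{A^\flat_\bd(q^{-l})}{l\,(1-q^{-l})}\,z^{l\bd}\Big).$$
\end{cor}

\pa{1.4} We give two examples, both with $G=SL_2$ and $V''=0$. In both, the trivial torus and the two classes of maximal tori are the only ones that occur. A maximal torus $T$ has $V^T=0$, so $A_T=1$, and (\ref{E:main}) reads
$$\lambda_{G,V}=A_{\{1\}}(q^{-1})+\frac12\Big(\frac{q}{q-1}+\frac{q}{q+1}\Big)=A_{\{1\}}(q^{-1})+\frac{q^2}{q^2-1}.$$

\smallskip\noindent
i) Let $V$ be the space of binary cubics, with $p>3$. There is one geometric orbit for each nonzero value of the discriminant. The other nonzero orbits are those of $x^2y$ and $x^3$. Hence $A_{\{1\}}(t)=t+1$, and the theorem gives
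$$|\Lambda(k)|=2q^4+q^3-q^2-q.$$
This can be checked by hand. Identify $V^*$ with $V$. A nonzero point of $\cN_G(M)$ is a pair of cubics with a unique common double root, and $\mu$ vanishes at $(ax^3+bx^2y,\,cx^3+dx^2y)$ exactly when $bd=0$. So $|\Lambda(k)|=1+(q+1)(q^2(2q-1)-1)$, which is the same number.

\smallskip\noindent
ii) Let $p$ be any odd prime and let $V$ be the Frobenius twist of the standard representation. Then $p$ is very good and $\hgt(V)=p$. The nonzero vectors form one orbit, with unipotent stabilizer. Hence $A_{\{1\}}=1$, and (\ref{E:main}) would give $|\Lambda(k)|=2q^2-1$. But $\g$ acts by zero, so $\mu=0$ and $\Lambda$ is the quadric $\langle v^*,v\rangle=0$, which has $q^3+q^2-q$ points. Thus \emph{the formula is false without a hypothesis on $p$, and $p>\hgt(V)$ cannot be weakened to $p\geq\hgt(V)$.}

\pa{1.5} We close this section with some remarks.

\smallskip\noindent
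\textit{Earlier work.} Corollary~\ref{C:quiver} for quivers without loops is the main theorem of Schiffmann's note \cite{Sch}. Bozec, Schiffmann and Vasserot \cite[Thm.~1.4]{BSV} proved it for all quivers, when $p$ is larger than an unspecified bound depending on $Q$ and $\bd$. Both proofs use Nakajima varieties and Hausel's formula \cite{Ha} for their Betti numbers, and so are tied to general linear groups. Davison \cite{Da} obtained cohomological versions over $\mathbb{C}$, and Fei \cite{Fei} has related the Kac polynomials of species to traces on BPS cohomology.

For a general group, Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} decompose the Borel--Moore homology of stacks such as $[\mu^{-1}(0)/G]$ over $\mathbb{C}$. Their decomposition is indexed by tori as in (\ref{E:main}), with BPS cohomology where we have orbit counts. We know of no earlier formula for $|\Lambda(k)|$ valid for general $(G,V)$. Our proof uses none of these cohomological results. It says nothing about the signs of the coefficients of $A_S(t)$.

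Several of our tools are classical. Counting points of $\mu^{-1}(0)$ by an exponential sum is the method of \cite{Ha} and \cite{Mo}. The partition used in 2.3 is modelled on that of Kempf and Hesselink \cite{Ke,He}, and the cancellation there is akin to the integral identity of \cite{KS}. That nullcones have polynomial count is due to Clarke and Premet \cite{CP}; see \cite{GR} for explicit formulas in the case of quivers.

\smallskip\noindent
\textit{Poincar\'e duality.} Suppose that $V''=0$ and that $\Lie G_v=\{\xi\;|\;\xi v=0\}$ for all $v$. Then $|\mu^{-1}(0)(k)|=\sum_vq^{\dim V-\dim G+\dim G_v}$, and the proof of Lemma~\ref{L:tori} gives
$$q^{\dim G-\dim V}\frac{|\mu^{-1}(0)(k)|}{|G(k)|}=\sum_S\frac{1}{|W_S|}\,\frac{q^{\dim S}}{|S(k)|}\,A_S(q).$$
One passes from $\mu^{-1}(0)$ to $\Lambda$ by replacing each $A_S(q)$ with $A_S(q^{-1})$. The duality observed for quivers in \cite[\S1.5]{Sch} therefore holds for all reductive groups.

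\smallskip\noindent
\textit{Constant terms.} Apply (\ref{E:main}) over $k_n$ and let $n\to\infty$, using the Lang--Weil estimate and the remarks on base change in 2.2. This shows that $\dim\Lambda\leq\dim V$, and that the number of Frobenius-stable irreducible components of dimension $\dim V$ is $\sum_SA_S(0)/|W_S|$. For quivers without loops this is the geometric form of Kac's constant term conjecture discussed in \cite[\S1.5]{Sch}.

\section{Proof of the Theorem}

Throughout this section $(G,V)$ is admissible. For any $k$-torus $S$ the pair $(G^S,V^S)$ is then admissible too: a cocharacter associated to $\xi$ in $G^S$ is associated to $\xi$ in $G$, and (H1), (H3) pass to the fixed points of $S$.

In 2.3 and 2.4 we express $\lambda_{G,V}$ as a sum of integrals with respect to an Euler characteristic $\chi$. In 2.5 and 2.6 we show that the same integrals, taken with respect to the compactly supported Euler characteristic $\chi_c$, give an orbit count evaluated at $q^{-1}$. The two are compared in 2.7.

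\pa{2.1} We write cocharacters additively and allow real coefficients. For a cocharacter $\nu$ and a representation $E$, the symbols $E_{\nu=c}$, $E_{\nu\geq c}$, etc.\ denote the corresponding sums of weight spaces. Let $P_\nu$ be the parabolic subgroup with Lie algebra $\g_{\nu\geq0}$. We fix a rational inner product on the cocharacters of a maximal $k$-torus, invariant under the Weyl group and Frobenius. It defines $|\nu|$ for every $\nu$, and $(\nu,\nu')$ for commuting $\nu,\nu'$.

We use two results of Kempf \cite{Ke}.
\begin{itemize}
\item[(K1)] Let $X\subset E$ be closed, $G$-stable and defined over $k$. If the orbit closure of $m\in E(k)$ meets $X$, then $\lim_{t\to0}\nu(t)m\in X$ for some cocharacter $\nu$ defined over $k$.
\item[(K2)] Let $0\neq v\in\cN_G(E)$. Among the cocharacters $\nu$ with rational coefficients such that $v\in E_{\nu\geq1}$, there is one of least norm, and it satisfies $G_v\subset P_\nu$.
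\end{itemize}
After conjugation in $P_\nu$, the cocharacter of (K2) commutes with any given torus of $G_v$. In particular $\cN_G(E)\cap E^S=\cN_{G^S}(E^S)$.

We also use the following facts on nilpotent elements in good characteristic, under (H1); see \cite[\S5]{Ja}, \cite{Pr}, \cite{Mc1}. There are finitely many nilpotent orbits, and every nilpotent $\xi$ has an associated cocharacter $h$.
\begin{itemize}
\item[(N1)] $G_\xi=C\ltimes R$, where $C=G_\xi\cap G^h$ is reductive and $R$ is connected unipotent. The group $R$ acts simply transitively on the cocharacters associated to $\xi$.
\item[(N2)] $\g^\xi\subset\bigoplus_{j\geq0}\g(j)$, $\fc:=\Lie C=\g^\xi(0)$, and $[\xi,\g(j-2)]=\g(j)$ for $j>0$.
\item[(N3)] $h$ has least norm among the cocharacters $\nu$ with rational coefficients such that $\xi\in\g_{\nu\geq2}$.
\end{itemize}
Two consequences will be needed.
\begin{itemize}
\item[(N4)] $h$ is orthogonal to every cocharacter of $C$.
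\item[(N5)] If a torus $S$ stabilizes $\kb\xi$, the associated cocharacters commuting with $S$ form a torsor under $R^S$. If $\xi$ and $S$ are defined over $k$, then $q^{\dim R^S}$ of them are defined over $k$.
\end{itemize}
Indeed, $h$ lies in the derived group of the centralizer of any maximal torus of $C$, which gives (N4). The stabilizer of $\kb\xi$ is $h(\mathbb{G}_m)G_\xi$, so each of its maximal tori contains an associated cocharacter. Then (N5) follows from (N1) and Lang's theorem.

Finally, let $H$ be a connected linear $k$-group. By Steinberg \cite{St}, it has $q^{\dim H-\dim H^S}$ maximal $k$-tori, $S$ being any one of them. By Springer \cite{Sp} (see also \cite{CP}), $(\Lie H)(k)$ has $q^{\dim H-\rk H}$ nilpotent elements. Both statements reduce to the reductive case on dividing by the unipotent radical.

\pa{2.2} Boolean combinations of closed half-spaces in a real affine space carry two finitely additive measures. The first, $\chi_c$, takes the value $(-1)^d$ on a nonempty relatively open convex polyhedron of dimension $d$. The second, $\chi$, is $\chi_c$ of the intersection with a sufficiently large compact convex polytope, and it takes the value $1$ on every nonempty closed convex polyhedron. Both are multiplicative and invariant under injective affine maps, and they agree on bounded sets.

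For a $k$-torus $S$, put $\fa_S=X_*(S)^{\Fr}\otimes\mathbb{R}$ and $\epsilon_S=(-1)^{\dim\fa_S}$. For a connected reductive $k$-group $H$, let $\cY(H)$ be the set of real cocharacters defined over $k$. It is the union of the spaces $\fa_T$, where $T$ runs over the finitely many maximal $k$-tori. The vector building $\cB(H)$ is the quotient of $\cY(H)$ in which $\nu$ is identified with its conjugates under $P_\nu(k)$. The filtration $E_{\nu\geq c}$ depends only on the class of $\nu$. The apartments of $\cB(H)$ are the $\fa_T$ with $T$ a maximal split torus. Any two points lie in a common apartment, and $\cB(H)$ is a CAT(0) space whose geodesics are the segments in apartments; see \cite{Co}.

Both measures extend by additivity to $\cY(H)$ and $\cB(H)$. The class of $\nu$ has $q^{\dim(\Lie H)_{\nu>0}}$ elements. So, for either measure,
\begin{equation}\label{E:BY}
\int_{\cB(H)}f(\nu)=\int_{\cY(H)}q^{-\dim(\Lie H)_{\nu>0}}f(\nu).
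\end{equation}

\begin{lem}\label{L:convex}
If a nonempty subset $K\subset\cB(H)$ meets every apartment in a closed convex polyhedron, then $\chi(K)=1$.
\end{lem}

\begin{proof}
Let $D$ be the set of $\nu$ whose weights on a fixed faithful representation lie in $[-c,c]$, with $c$ large. Then $\chi(K)=\chi_c(K\cap D)$. The compact polyhedron $K\cap D$ is nonempty and geodesically convex, hence contractible.
\end{proof}

Call a function $f$ of the field $k_n$ \emph{rational} if there are $N\geq1$ and $\tilde f\in\mathbb{Q}(t)$ such that $f(k_n)=\tilde f(q^n)$ for all $n\equiv1\bmod N$. Then $\tilde f$ is unique, and we put $f^\dagger=\tilde f(q^{-1})$. The functions $\tilde f$ that occur below have poles only at $0$ and at roots of unity. Let $L$ be a connected reductive $k$-group with $n_L$ positive roots, and let $\epsilon_L$ be $(-1)$ to the power of its split rank. The order formula \cite[\S2.9]{Ca} shows that $|L(k_n)|$ is rational, with
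\begin{equation}\label{E:order}
|L|^\dagger=\epsilon_L\,q^{-\dim L-n_L}\,|L(k)|.
\end{equation}

We will sum over $G(k_n)$-classes of nilpotent elements, or of tori, that lie in finitely many geometric classes. By Lang's theorem, the classes inside the geometric class of a $k$-point correspond to the twisted conjugacy classes in the component group $\pi_0$ of its stabilizer. Extension of scalars to $k_n$ sends $c\in\pi_0$ to $c\,\Fr(c)\cdots\Fr^{n-1}(c)$, which equals $c$ if $n\equiv1\bmod N$ for a suitable $N$. For such $n$, neither the set of classes nor the numbers $|\pi_0(k_n)|$ depend on $n$. So $\dagger$ can be applied to these sums term by term.

\begin{lem}\label{L:null}
Let $E$ be a representation of a connected reductive $k$-group $H$. The function $|\cN_H(E)(k_n)|/|H(k_n)|$ is rational, and
$$\Big(\frac{|\cN_H(E)|}{|H|}\Big)^{\dagger}=\frac{q^{\dim H}}{|H(k)|}\int_{\cB(H)}q^{-\dim E_{\nu>0}}\,d\chi_c.$$
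\end{lem}

\begin{proof}
Apply Lemma~\ref{L:convex} to the sets $\{\nu\;|\;v\in E_{\nu\geq1}\}$ for $v\in E(k)$. By (K1) we get
$$|\cN_H(E)(k)|=\int_{\cB(H)}q^{\dim E_{\nu\geq1}}\,d\chi.$$
The closed dominant chamber is a fundamental domain for $H(k)$. Its relatively open faces $F_P$ are indexed by the standard $k$-parabolic subgroups $P$, and the points of $F_P$ have stabilizer $P(k)$. Since $\mathbf{1}_{F_{P'}}=\sum_{P\supset P'}(-1)^{\dim F_{P'}-\dim F_P}\mathbf{1}_{\overline{F}_P}$, we obtain
$$\frac{|\cN_H(E)(k)|}{|H(k)|}=\sum_P(-1)^{\dim F_P}s_P\int_{\overline{F}_P}q^{\dim E_{\nu\geq1}}\,d\chi,\qquad s_P=\sum_{P'\subset P}\frac{(-1)^{\dim F_{P'}}}{|P'(k)|}.$$
Let $L$ be a Levi factor of $P$. The formula for the degree of the Steinberg character of $L$ \cite[Ch.~6]{Ca} gives $s_P=\epsilon_Lq^{n_L}/|P(k)|$. So the function is rational, and (\ref{E:order}) gives $s_P^\dagger=q^{\dim H}/|P(k)|$. It remains to check, for each face $F$, that
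$$\int_{\overline{F}}q^{-\dim E_{\nu\geq1}}\,d\chi=(-1)^{\dim F}\int_Fq^{-\dim E_{\nu>0}}\,d\chi_c.$$
Let $(\alpha_i)$ be the list of weights of $E$, and expand each integrand as a product over $i$. The left side becomes the sum of $(q^{-1}-1)^{|I|}$ over the sets of indices $I$ for which the inequalities $\alpha_i\geq1$, $i\in I$, have a solution in $\overline{F}$. The right side becomes the same sum over the $I$ for which the inequalities $\alpha_i>0$, $i\in I$, have a solution in $F$. As $F$ is a cone, these conditions are equivalent.
\end{proof}

\pa{2.3} Fix a nontrivial character $\psi$ of $(k,+)$. For $u=(m,\xi)\in M\times\g$ put $\Phi(u)=\mu(m)(\xi)$. If $\omega$ is the standard symplectic form on $M$, suitably signed, then
\begin{equation}\label{E:polar}
\Phi(m+y,\xi)=\Phi(m,\xi)+\omega(\xi m,y)+\Phi(y,\xi).
\end{equation}
Give the summands $V',V'^*,V'',V''^*$ of $M$ the \emph{thresholds} $w=1,1,0,2$ respectively. A vector of $\nu$-weight $c+w$, in a summand with threshold $w$, is said to have \emph{degree} $c$. We write $M_\nu[c]$, $M_\nu[\geq c]$, $M_\nu[>c]$ for the resulting subspaces. The form $\omega$ pairs degree $c$ with degree $-2-c$.

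Let $\cB=\cB(G)$. By (K1), the orbit closure of $m\in M(k)$ meets $V''$ if and only if $m\in M_\nu[\geq0]$ for some $\nu\in\cB$. For $u=(m,\xi)\in(M\times\g)(k)$ and a real number $b$, put
$$K_b(u)=\{\nu\in\cB\;|\;m\in M_\nu[\geq0],\ \xi\in\g_{\nu\geq-b}\}.$$

\begin{prop}\label{P:cancel}
We have $\displaystyle q^{\dim G}|\Lambda(k)|=\sum_{u:\,K_2(u)\neq\emptyset}\psi(\Phi(u))$.
\end{prop}

\begin{proof}
For large $b$, the set $K_b(m,\xi)$ is nonempty exactly when $\overline{Gm}$ meets $V''$. Summing over $\xi$ first, we see that the formula holds with $K_b$ in place of $K_2$. For the $u$ that occur in this sum, let $\beta(u)$ be the least $b\geq2$ with $K_b(u)\neq\emptyset$. The minimum is attained, since the pairs $(\nu,b)$ with $\nu\in K_b(u)$ form a finite union of closed polyhedra. We fix $b>2$ and show that $\sum_{\beta(u)=b}\psi(\Phi(u))=0$.

If $\beta(u)=b$, let $\nu(u)$ be the point of least norm in $K_b(u)$. It is unique by convexity. Put $D_\nu=M_\nu[>0]\oplus\g_{\nu>-b}$. We claim that
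$$X_\nu=\{u\;|\;\beta(u)=b,\ \nu(u)=\nu\}$$
is a union of cosets of $D_\nu(k)$. Let $u\in X_\nu$ and $u'\in u+D_\nu(k)$, so that $\nu\in K_b(u')$. If $u'\notin X_\nu$, there is $\nu_1\in K_{b_1}(u')$ with either $2\leq b_1<b$, or $b_1=b$ and $|\nu_1|<|\nu|$. In an apartment containing $\nu$ and $\nu_1$, let $(\nu_t,b_t)=(1-t)(\nu,b)+t(\nu_1,b_1)$. Then $\nu_t\in K_{b_t}(u')$. For small $t>0$ we also have $\nu_t\in K_{b_t}(u-u')$, because $D_\nu$ is defined by strict inequalities. Hence $\nu_t\in K_{b_t}(u)$, contradicting $u\in X_\nu$. This proves the claim.

It now suffices to show that the sum over each such coset vanishes. Lift $\nu$ to $\cY(G)$. The coset contains a point $u_0=(m_0,\xi_0)$ with $m_0\in M_\nu[0]$ and $\xi_0\in\g_{\nu=-b}$. The element $\xi_0$ is nilpotent, and by (N5) it has an associated cocharacter $h$, defined over $k$, that commutes with $\nu$. Suppose that $\xi_0m_0=0$. By (H2), the $h$-weights occurring in $m_0$ are nonnegative. So $\nu+th\in K_{b-2t}(u_0)$ for $t>0$, contradicting $\beta(u_0)=b$.

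Thus $\xi_0m_0$ is a nonzero vector of degree $-b$. Choose $y\in M_\nu[b-2](k)$ with $\omega(\xi_0m_0,y)\neq0$. Since $b>2$, the coset is stable under translation by $ky$. For $(m,\xi)$ in the coset, comparing degrees gives $\omega(\xi m,y)=\omega(\xi_0m_0,y)$ and $\Phi(y,\xi)=0$. By (\ref{E:polar}),
$$\Phi(m+ty,\xi)=\Phi(m,\xi)+t\,\omega(\xi_0m_0,y),$$
and the sum of $\psi\circ\Phi$ over $t\in k$ is zero.
\end{proof}

\pa{2.4} A \emph{triple} $\tau=(\xi,h,S)$ consists of a nilpotent element $\xi$, an associated cocharacter $h$ and a maximal torus $S$ of the group $C$ of (N1), all defined over $k$. There are finitely many triples.

Let $E$ be one of $\g$, $V'$, $V''$. Over $\kb$, decompose $E$ into Jordan blocks for $\xi$ that are stable under $h$ and $S$. We call these blocks \emph{strings}. On a string, $S$ acts by a character $\alpha$, and the weights of $h$ are $-l',-l'+2,\dots,l$. By (H2) and (N2), the kernel of $\xi$ has nonnegative weights and its cokernel has nonpositive weights. Hence $l,l'\geq0$. For $a\in\fa_S$ define
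\begin{equation}\label{E:strings}
d_{E,w}(a)=\#\{\text{strings of }E\;|\;w-2-l'<\alpha(a)<w+l\},
\end{equation}
$$e_\tau=d_{\g,0}-d_{V',1}-d_{V'',0}.$$
The following formula plays the role that Hua's formula \cite{Hua} plays for quivers.

\begin{prop}\label{P:integral}
We have $\displaystyle|G(k)|\,\lambda_{G,V}=\sum_{\tau=(\xi,h,S)}q^{\dim S}\int_{\fa_S}q^{e_\tau}\,d\chi$.
\end{prop}

\begin{proof}
Proposition~\ref{P:cancel} and Lemma~\ref{L:convex} give
$$q^{\dim G}|\Lambda(k)|=\int_{\cB}\ \sum_{m\in M_\nu[\geq0]}\ \sum_{\xi\in\g_{\nu\geq-2}}\psi(\Phi(m,\xi))\,d\chi(\nu),$$
where the sums are over $k$-points. Lift $\nu$ to $\cY(G)$. Then $\Phi(m,\xi)$ depends only on the component of $\xi$ of weight $-2$. Fix $\xi\in\g_{\nu=-2}$, and let $E$ be $V'$ or $V''$, with threshold $w$. Summing over $v^*$ first, we find
$$\sum_{v\in E_{\nu\geq w}}\ \sum_{v^*\in(E^*)_{\nu\geq2-w}}\psi\langle v^*,\xi v\rangle=q^{\dim E-\delta_{E,w}},$$
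where
$$\delta_{E,w}=\dim E_{w-2<\nu\leq w}-\dim(E^\xi)_{\nu=w}.$$
With (\ref{E:BY}), this yields
$$|G(k)|\,\lambda_{G,V}=\int_{\cY(G)}\ \sum_{\xi\in\g_{\nu=-2}(k)}q^{\dim\g_{-2<\nu\leq0}-\delta_{V',1}-\delta_{V'',0}}\,d\chi(\nu).$$

Given $(\nu,\xi)$, we count the triples $(\xi,h,S)$ such that $\nu=a-h$ for some $a\in\fa_S$. By (N5) there are $q^{\dim R^\nu}$ choices of $h$ commuting with $\nu$. Then $a=\nu+h$ lies in $\cY(C^\circ)$, and there are $q^{\dim C^a-\dim S}$ maximal $k$-tori $S$ of $C$ containing it. The total is $q^{\dim(\g^\xi)_{\nu=0}-\dim S}$. Dividing by this multiplicity, we get
$$|G(k)|\,\lambda_{G,V}=\sum_{(\xi,h,S)}q^{\dim S}\int_{\fa_S}q^{\delta_{\g,0}-\delta_{V',1}-\delta_{V'',0}}\,d\chi(a),\qquad\nu=a-h.$$

On a string, the weights of $\nu$ are $\alpha(a)-l,\ \alpha(a)-l+2,\dots,\alpha(a)+l'$, and the first one is the weight of the kernel of $\xi$. The string therefore contributes $1$ to $\delta_{E,w}$ if $\alpha(a)-l<w$ and $\alpha(a)+l'>w-2$, and $0$ otherwise. So $\delta_{E,w}=d_{E,w}(a)$.
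\end{proof}

We define $\lambda^c_{G,V}$ by the same formula, with $\chi_c$ in place of $\chi$:
\begin{equation}\label{E:lambdac}
|G(k)|\,\lambda^c_{G,V}=\sum_{\tau=(\xi,h,S)}q^{\dim S}\int_{\fa_S}q^{e_\tau}\,d\chi_c.
\end{equation}

\pa{2.5} We turn to the right side of (\ref{E:main}). Put
$$r_{G,V}=\frac{1}{|G(k)|}\,\#\{(\xi,v)\in(\g\times V)(k)\;|\;\xi\text{ nilpotent},\ \xi v=0,\ v''\in\cN_G(V'')\}.$$
We compute this number in two ways, fixing first $v$ and then $\xi$.

\begin{lem}\label{L:tori}
For every $k$-torus $S_0\subset G$,
$$|G^{S_0}(k)|\;r_{G^{S_0},V^{S_0}}=\sum_{S\supset S_0}\frac{|G^S(k)|}{|S(k)|}\,A_S(k),$$
where the sum is over all $k$-tori containing $S_0$.
\end{lem}

\begin{proof}
Fix $v\in V^{S_0}(k)$ with $v''\in\cN_G(V'')$. By (K2), it makes no difference whether this nullcone is taken for $G$ or for $G^{S_0}$. Let $H=(G_v^\circ)^{S_0}$. By (H3) and Springer's formula, there are $q^{\dim H-\rk H}$ possible elements $\xi$. For a maximal $k$-torus $S$ of $H$, the group $H^S$ is the product of $S$ and a connected unipotent group. So Steinberg's formula gives
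$$q^{\dim H-\rk H}=\sum_S\frac{|H^S(k)|}{|S(k)|}.$$
Here $S$ runs over the maximal $k$-tori of $G_v$ containing $S_0$, and $H^S=((G^S)_v)^\circ$. Now fix $S$ and sum over $v$. By Lang's theorem, the sum of $|((G^S)_v)^\circ(k)|$ over the $k$-points of a Frobenius-stable $G^S$-orbit is $|G^S(k)|$.
\end{proof}

For a nilpotent $\xi$ with associated cocharacter $h$, let $E_\xi=(V'')^\xi(0)$. This is a representation of $C$.

\begin{lem}\label{L:restrict}
A vector of $(V'')^\xi$ lies in $\cN_G(V'')$ if and only if its component in $E_\xi$ lies in $\cN_{C^\circ}(E_\xi)$.
\end{lem}

\begin{proof}
We work over $\kb$. By (H2), the component in question is the limit of the vector under $h$. So we only need to show that a nonzero $v\in E_\xi\cap\cN_G(V'')$ lies in $\cN_{C^\circ}(E_\xi)$. Choose $\nu$ for $v$ as in (K2), commuting with $h$. Since $v\in V_{\nu+th\geq1}$ for all $t$, minimality gives $(\nu,h)=0$.

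We first show that $\xi\in\g_{\nu\geq0}$. If not, let $\xi_1\neq0$ be its component of lowest $\nu$-weight $-b<0$. Let $h_1$ be associated to $\xi_1$ and commute with $\nu$. The component of $v$ of $\nu$-weight $1$ is killed by $\xi_1$. By (H2), it follows that $v\in V_{\nu+th_1\geq1}$ for small $t>0$. On the other hand, $\nu+\frac b2h_1$ fixes $\xi_1$, so $(\nu,h_1)=-\frac b2|h_1|^2<0$ by (N4). This contradicts the minimality of $\nu$.

Now let $\xi_0\in\g(2)$ be the component of $\xi$ of $\nu$-weight $0$. Let $h_0$ be associated to $\xi_0$ and commute with $\nu$ and $h$. As $h-h_0$ fixes $\xi_0$, (N4) gives $(h-h_0,h_0)=0$. For large $s$, the cocharacter $\eta=h_0+s\nu$ satisfies $\xi\in\g_{\eta\geq2}$. The same is then true along the segment from $h$ to $\eta$, so (N3) gives
$$|h|^2\leq(\eta,h)=(h_0,h)=|h|^2-|h-h_0|^2.$$
Hence $h_0=h$.

By (N2) for $\xi_0$, we have $[\xi_0,\g(0)_{\nu>0}]=\g(2)_{\nu>0}$. The orbit of $\xi_0$ under $R_u(P_\nu)\cap G^h$ is therefore open in $\xi_0+\g(2)_{\nu>0}$. It is also closed, because the group is unipotent. So $\xi=g\xi_0$ for some $g$ in this group. Then $g\nu g^{-1}$ is a cocharacter of $C$, and it defines the same filtration as $\nu$. A multiple of it contracts $v$ to $0$.
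\end{proof}

Lemma~\ref{L:restrict} and (N1) give
\begin{equation}\label{E:r}
r_{G,V}=\sum_\xi q^{\dim V^\xi-\dim E_\xi-\dim R}\;\frac{|\cN_{C^\circ}(E_\xi)(k)|}{|C(k)|},
\end{equation}
where $\xi$ runs over the nilpotent $G(k)$-orbits. By Lemma~\ref{L:null}, $r_{G,V}$ is a rational function of the field. The same holds for every pair $(G^{S_0},V^{S_0})$.

We can now prove the first assertion of the theorem. Divide the identity of Lemma~\ref{L:tori} by $|G^{S_0}(k)|$ and group the tori into $G^{S_0}(k)$-classes. The class of $S$ contributes $A_S(k)/|S(k)|$, divided by the order of $N_{G^{S_0}}(S)(k)/G^S(k)$. Descending induction on $\dim S_0$ then shows that $A_{S_0}(k_n)$ is rational. A rational function with integer values at infinitely many integers is a polynomial, so the $A_S(t)$ exist. Applying $\dagger$ to the same identity and using (\ref{E:order}) for $S$, we find
\begin{equation}\label{E:rdual}
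|G^{S_0}(k)|\;r^\dagger_{G^{S_0},V^{S_0}}=\sum_{S\supset S_0}\epsilon_S\,\frac{q^{\dim S}|G^S(k)|}{|S(k)|}\,A_S(q^{-1}).
\end{equation}

\pa{2.6} The next result links the two computations.

\begin{prop}\label{P:dual}
We have $\lambda^c_{G,V}=r^\dagger_{G,V}$.
\end{prop}

\begin{proof}
Fix a triple $\tau$ and put $e^0_\tau(a)=\lim_{t\to0^+}e_\tau(ta)$. For $w\in\{0,1\}$, each interval in (\ref{E:strings}) is open and has $0$ in its closure. Expanding $q^{e_\tau}$ as a product over the strings, we write it as a linear combination of indicator functions of open convex polyhedra $X$ such that $tX\subset X$ for $0<t\leq1$. In the corresponding expansion of $q^{e^0_\tau}$, each $X$ is replaced by the open cone $\mathbb{R}_{>0}X$, which has the same $\chi_c$. So we may replace $e_\tau$ by $e^0_\tau$ in (\ref{E:lambdac}).

The interval in (\ref{E:strings}) contains $0$ unless $w=l=0$, in which case $0$ is its right endpoint. The strings of $\g$ and $V''$ with $l=0$ correspond to the weights of $\fc$ and $E_\xi$. Hence
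$$e^0_\tau(a)=\dim R+\dim\fc_{a<0}-\dim V^\xi+\dim E_\xi-\dim(E_\xi)_{a<0}.$$
Fix $(\xi,h)$. Each $a\in\cY(C^\circ)$ lies in $\fa_S$ for $q^{\dim\fc_{a=0}-\dim S}$ tori $S$. So the sum over $S$ in (\ref{E:lambdac}) equals
$$q^{\dim R+\dim C-\dim V^\xi+\dim E_\xi}\int_{\cY(C^\circ)}q^{-\dim\fc_{a>0}-\dim(E_\xi)_{a<0}}\,d\chi_c.$$
Substitute $-a$ for $a$, note that $\dim\fc_{a>0}=\dim\fc_{a<0}$, and apply (\ref{E:BY}). There are $|G(k)|/|C(k)|$ pairs $(\xi,h)$ above each nilpotent $G(k)$-orbit, so
$$\lambda^c_{G,V}=\sum_\xi q^{\dim R-\dim V^\xi+\dim E_\xi}\;\frac{q^{\dim C}}{|C(k)|}\int_{\cB(C^\circ)}q^{-\dim(E_\xi)_{a>0}}\,d\chi_c,$$
with $\xi$ running over these orbits. By (\ref{E:r}) and Lemma~\ref{L:null}, this is $r^\dagger_{G,V}$.
\end{proof}

\pa{2.7} It remains to pass from $\chi_c$ to $\chi$. Fix a triple $\tau=(\xi,h,T)$. For a Frobenius orbit $o$ of characters of $T$, let $e_o$ be the part of $e_\tau$ that comes from the strings with $\alpha\in o$. For $a\in\fa_T$, the number $\alpha(a)$ is the same for all $\alpha\in o$, and $e_o(a)=0$ when $|\alpha(a)|$ is large. Expand
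$$q^{e_\tau}=\sum_I\prod_{o\in I}(q^{e_o}-1),$$
where $I$ runs over the sets of orbits that occur. Let $T_I$ be the identity component of the common kernel of the characters in these orbits. It is a $k$-torus. For a $k$-torus $S\subset T$, let $g_{\tau,S}$ be the sum of the terms with $T_I=S$. This function is invariant under translation by $\fa_S$, and its support is bounded modulo $\fa_S$. Therefore
\begin{equation}\label{E:sign}
\int_{\fa_T}g_{\tau,S}\,d\chi_c=\epsilon_S\int_{\fa_T}g_{\tau,S}\,d\chi.
\end{equation}
Define
$$B_S=\sum_{\tau=(\xi,h,T),\ T\supset S}q^{\dim T}\int_{\fa_T}g_{\tau,S}\,d\chi.$$
Only finitely many $B_S$ are nonzero, and Proposition~\ref{P:integral} says that
\begin{equation}\label{E:sumB}
|G(k)|\,\lambda_{G,V}=\sum_SB_S.
\end{equation}

Let $S_0$ be any $k$-torus. To say that $(\xi,h,T)$ is a triple means that $T$ is a maximal torus of $(G^T)_\xi$, and that $h$ is a cocharacter of the derived group of $G^T$ giving $\xi\in\Lie G^T$ weight $2$. So the triples of $G^{S_0}$ are the triples of $G$ with $T\supset S_0$. Their strings for $(G^{S_0},V^{S_0})$ are those on which $S_0$ acts trivially. The corresponding integrand is thus $\sum_{S_0\subset S\subset T}g_{\tau,S}$. By (\ref{E:lambdac}) and (\ref{E:sign}),
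$$|G^{S_0}(k)|\;\lambda^c_{G^{S_0},V^{S_0}}=\sum_{S\supset S_0}\epsilon_SB_S.$$
By Proposition~\ref{P:dual} for $(G^{S_0},V^{S_0})$, this equals the right side of (\ref{E:rdual}). Since $S_0$ is arbitrary, descending induction on the dimension gives
$$B_S=\frac{q^{\dim S}|G^S(k)|}{|S(k)|}\,A_S(q^{-1})$$
for every $S$. Substitute this in (\ref{E:sumB}). The $G(k)$-class of $S$ has $|G(k)|/(|W_S||G^S(k)|)$ elements, and we obtain (\ref{E:main}). This proves Theorem~\ref{T:main}.\qed

\section{Admissible representations and the case of quivers}

\pa{3.1} We prove Proposition~\ref{P:adm}, working over $\kb$. In very good characteristic, the centralizer of any subalgebra of $\g$ is smooth \cite[Thm.~1.2]{BMRT}. This gives (H1) in cases (a) and (b), and (H3) in case (b). In case (b), (H2) follows from (N2).

\smallskip
Consider case (a). After a separable central isogeny, $G$ is a product of a torus and simple groups. We may discard the simple factors that act trivially on $V$. Each remaining factor has Coxeter number at most $\hgt(V)+1\leq p$ (see \cite[\S5.2]{Se}), so every nilpotent $\xi$ satisfies $\xi^{[p]}=0$. There is then a homomorphism $\varphi:SL_2\to G$ that restricts to $h$ on the diagonal torus and whose differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $\xi$; see \cite{Mc2}.

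Conjugate $h$ into the dominant chamber. By (N2) it takes values at most $2$ on the simple roots. So its weights on $M$ have absolute value at most $\hgt(V)\leq p-1$. As an $SL_2$-module, $M$ is therefore a direct sum of symmetric powers $S^j(\kb^2)$ with $j\leq p-1$. On such a module the kernel of $\xi$ is the highest weight line. This line has nonnegative weight and is fixed by the upper unipotent subgroup, whence (H2) and (H3).

\smallskip
In case (c) every prime is good. The stabilizers in $\g$ and in $V$ are unit groups of endomorphism algebras, which gives (H1) and (H3). The cocharacter $h$ gives a Jordan block of size $i$ the weights $1-i,3-i,\dots,i-1$. The space $M^\xi$ is a sum of spaces of $\kb[\xi]$-linear maps between Jordan blocks. A nonzero homogeneous map from a block of size $i$ to a block of size $j$ sends the generator to a multiple of $\xi^s$ times the generator, with $s\geq\max(0,j-i)$. Its weight is $i-j+2s\geq|i-j|$. This proves (H2).\qed

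\pa{3.2} We prove Corollary~\ref{C:quiver}. Let $G=G_\bd$ and let $V$ be the space of representations of $Q$ of dimension $\bd$, so that $\dim G-\dim V=\langle\bd,\bd\rangle$. For $\flat=\emptyset,0,1$ respectively, let $V''$ be the summand corresponding to no arrows, to all arrows, or to the loops.

By (K1), a point of $\mu^{-1}(0)$ lies in $\Lambda$ when some graded flag is preserved by its component in $V''$ and strictly lowered by its other three components. For $\flat=1$, this is equivalent to the existence of a flag preserved by $x$, strictly lowered by $x^*$, and with each subquotient at one vertex: refine each step vertex by vertex. In all three cases, the involution $(x,x^*)\mapsto({}^tx^*,{}^tx)$ identifies $\Lambda$ with $\Lambda^\flat_\bd$. Likewise, $v''\in\cN_G(V'')$ is the nilpotency condition that defines $A^\flat$.

A maximal torus $S$ of $G_v$ consists of the automorphisms that act by scalars on the summands of some decomposition of $v$ into indecomposables over $\kb$. If $S$ is defined over $k$, Frobenius permutes its weight spaces. Let $m_{l,\be}$ be the number of cycles of length $l$ formed by weight spaces of dimension vector $\be$. These numbers determine the $G(k)$-class of $S$, and they are subject only to $\sum m_{l,\be}\,l\be=\bd$. We have
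$$|W_S|=\prod_{l,\be}l^{m_{l,\be}}\,m_{l,\be}!,\qquad\frac{q^{\dim S}}{|S(k)|}=\prod_{l,\be}(1-q^{-l})^{-m_{l,\be}}.$$
Automorphism groups of representations are connected. So Frobenius-stable geometric isomorphism classes correspond bijectively to rational ones. Counting over $k_n$, with $n$ prime to all the cycle lengths, gives
$$A_S(t)=\prod_{l,\be}A^\flat_\be(t^l)^{m_{l,\be}}.$$
Theorem~\ref{T:main} applies by Proposition~\ref{P:adm}(c). Multiplying (\ref{E:main}) by $z^\bd$ and summing over $\bd$, we obtain
$$\prod_{l,\be}\ \sum_{m\geq0}\frac{1}{m!}\Big(\frac{A^\flat_\be(q^{-l})\,z^{l\be}}{l\,(1-q^{-l})}\Big)^{m},$$
which is the required exponential.\qed

\begin{thebibliography}{BDIKP}
\small
\bibitem[BMRT]{BMRT} M. Bate, B. Martin, G. R\"ohrle, R. Tange, \emph{Complete reducibility and separability}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem[BSV]{BSV} T. Bozec, O. Schiffmann, E. Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1701.01797.
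\bibitem[BDIKP]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u{a}durariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CP]{CP} M. Clarke, A. Premet, \emph{The Hesselink stratification of nullcones and base change}, Invent. Math. 191 (2013).
\bibitem[Co]{Co} C. Cornut, \emph{Filtrations and buildings}, Mem. Amer. Math. Soc. 266 (2020).
\bibitem[Da]{Da} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, arXiv:1602.02110.
\bibitem[Fe]{Fei} J. Fei, \emph{Arithmetic Kac theory for ramified species}, arXiv:2611.07549.
\bibitem[GR]{GR} L. G\"osmann, M. Reineke, \emph{Motives of nullcones of quiver representations}, arXiv:2502.02353.
\bibitem[Ha]{Ha} T. Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, Invent. Math. 181 (2010).
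\bibitem[He]{He} W. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. 55 (1979).
\bibitem[Hu]{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem[Ka]{Kac} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983.
\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
\bibitem[Mc1]{Mc1} G. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. 329 (2004).
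\bibitem[Mc2]{Mc2} G. McNinch, \emph{Optimal $SL(2)$-homomorphisms}, Comment. Math. Helv. 80 (2005).
\bibitem[Mo]{Mo} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.
\bibitem[Pr]{Pr} A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra 260 (2003).
\bibitem[Sc]{Sch} O. Schiffmann, \emph{On the number of points of the Lusztig nilpotent variety over finite fields}, arXiv:1212.3772.
\bibitem[Se]{Se} J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, exp. 932, Ast\'erisque 299 (2005).
\bibitem[Sp]{Sp} T. A. Springer, \emph{The Steinberg function of a finite Lie algebra}, Invent. Math. 58 (1980).
\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\end{thebibliography}

\end{document}
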